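\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thmm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bF}{\mathbb F}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Approximate automorphisms]{On the approximate automorphisms of the Paley graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study permutations of a prime field which preserve the quadratic
character of most differences. We show that if the character changes
on at most $1/32$ of the pairs, then the permutation is close to an
affine map, and we find the asymptotically optimal bound for the
distance. Thus Carlitz's theorem on the automorphisms of the Paley
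graph is stable under a constant proportion of errors.

We also prove stability for maps defined on slightly more than half
of the field, for the symmetries of the Paley matrix, and for
Blokhuis's theorem on cliques in the Paley graph of order $p^2$.
\end{abstract}
\maketitle

\section{Introduction}
Several classical theorems on finite fields deduce linearity from a
condition on quadratic characters. Carlitz \cite{Car} proved that a
permutation of $\bF_q$ which preserves the quadratic character of
every difference is an affine map composed with a field automorphism.
This was extended to characters of higher order by McConnel
\cite{McC}, see also \cite{BL,Len}. Blokhuis \cite{Blo}, settling a
conjecture of van Lint and MacWilliams, proved that a set of $q$
elements of $\bF_{q^2}$ all of whose differences are squares is an
affine $\bF_q$-line; see \cite{AY} for later developments.

These theorems assume the condition for all pairs, and their proofs
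rest on exact polynomial identities. The stability problem asks
whether the conclusion holds for most points when the condition holds
for most pairs. In this paper we solve this problem for prime $q$.

\subsection{The Paley graph}
Let $p$ be an odd prime and $\chi$ the Legendre symbol. The Paley
graph has vertex set $\bF_p$, with an edge from $x$ to $y$ if
$\chi(x-y)=1$ (it is a tournament when $p\equiv3\pmod4$). By Carlitz's
theorem its automorphisms are the maps $x\mapsto hx+b$ with
$\chi(h)=1$. For an injective map $f$ from a set $X\subset\bF_p$ to
$\bF_p$, put
\[
E(f)=\#\{(x,y)\in X^2:\ \chi(f(x)-f(y))\ne\chi(x-y)\},
\]
and let $N(f)$ be the least number of points of $X$ at which $f$
differs from an automorphism. A random permutation has
$E(f)\sim p^2/2$. We ask whether $E(f)=o(p^2)$ forces $N(f)=o(p)$.
To our knowledge this was not known.

The question concerns the sum of $\chi((x-x')(y-y'))$ over pairs of
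points of the graph of $f$, a set of $p$ points in $\bF_p^2$. It
therefore sits at the square-root barrier, where the eigenvalue bound
for such sums is exactly the trivial bound. For cliques in the Paley
graph this barrier was improved by a constant factor by Hanson and
Petridis \cite{HP}, and by a power of $p$ by Cochrane \cite{Coc}.
Those results also assume a condition on every pair.

One may also view the question in terms of directions: $n$ points of
the plane determine slopes which mostly lie in a given set of size
$s$. If all the slopes lie there and $2s-3<n\le p$, the points are
collinear by a theorem of Sz\H onyi \cite{Szo}. If $n\le p$ and $n/s$
exceeds a large constant, Lewko's Szemer\'edi--Trotter theorem
\cite{Lew} gives a line through a positive proportion of the points,
even in the presence of errors. For the Paley graph, however, $n=2s+1$.

\subsection{Results}
Our main result is the following.

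\begin{thmm}\label{thm:main}
Let $p\ge23$ be prime and let $f$ be a permutation of $\bF_p$ with
$E(f)\le p^2/32$. Then
\begin{equation}\label{eq:main}
N(f)\le\frac{2E(f)}{p+1}\qquad\text{and}\qquad
N(f)\bigl(p-N(f)-3p^{3/4}\bigr)\le E(f).
\end{equation}
Conversely, for every integer $2\le N\le p/2$ there is a permutation
$f$ with $N(f)=N$ and $E(f)\le N(p-N+4p^{3/4})$.
\end{thmm}

Thus if $E(f)=\eps p^2$ with $\eps\le1/32$, the proportion
$\delta=N(f)/p$ satisfies $\delta\le2\eps$ and
$\delta(1-\delta)\le(1+o(1))\eps$, and the last bound is best
possible.

The next theorem treats partial maps, and gives the stability of
Blokhuis's theorem.

\begin{thmm}\label{thm:half}
Let $0<\delta\le1/2$, let $p\ge13/\delta$ be prime, and let
$E\le\delta^3p^2/7$.
\begin{enumerate}
\item Let $X\subset\bF_p$ with $|X|\ge(\frac12+\delta)p$, and let
$f:X\to\bF_p$ be injective with $E(f)=E$. Then $N(f)\le2E/(\delta p)$.
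\item Let $X\subset\bF_{p^2}$ with $(\frac12+\delta)p\le|X|\le p$, and
suppose that $E$ ordered pairs in $X$ have a nonsquare difference.
Then all but at most $2E/(\delta p)$ elements of $X$ lie on a line
$b+\omega\bF_p$, where $\omega$ is a nonzero square.
\end{enumerate}
\end{thmm}

In both parts the constant $\frac12$ cannot be lowered (see remark
\ref{rem:half}). Finally, we allow the rows and the columns of the
matrix $(\chi(x-y))$ to be permuted independently and multiplied by
signs. For the exact symmetries of the related Hadamard matrices see
\cite{Kan}.

\begin{thmm}\label{thm:matrix}
Let $p$ be a sufficiently large prime, $f,g$ permutations of $\bF_p$,
and $\alpha,\beta:\bF_p\to\{\pm1\}$. Suppose that
\[
\chi(x-y)=\alpha(x)\beta(y)\chi(f(x)-g(y))
\]
for all but $E\le p^2/32$ pairs $(x,y)$. Then there is
$\gamma\in PGL_2(\bF_p)$ such that each of $f,g$ differs from $\gamma$
in at most $2E/(p+1)$ points.
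\end{thmm}

All three theorems follow from one algebraic statement about the
family of powers $(a+u)^s$, which we formulate in section
\ref{sec:family} and prove in section \ref{sec:proof}. In section
\ref{sec:slopes} we specialize it to slopes, and sections
\ref{sec:paley} and \ref{sec:half} contain the applications. We do
not claim that the constant $1/32$ is optimal, and we do not treat
general prime powers; see section \ref{sec:discussion}.

\section{Background}
\subsection{Determinants and Wronskians}
We use three standard facts, valid in every characteristic.
\begin{enumerate}
\item[(A)] If an $m\times m$ matrix of polynomials in $z$ over a field
has rank at most $\rho\le m$ at $z=z_0$, then $(z-z_0)^{m-\rho}$
divides its determinant. Indeed, after constant row operations
$m-\rho$ of the rows vanish at $z_0$.
\item[(B)] Elements of a differential field are linearly dependent
over its field of constants if and only if their Wronskian vanishes
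\cite[Chapter III]{Kap}.
\item[(C)] Two coprime binary forms of degrees $a$ and $b$ generate an
ideal which contains all forms of degree $a+b$. This follows from the
nonvanishing of their resultant.
\end{enumerate}
We write $(s)_b=s(s-1)\cdots(s-b+1)$.

\subsection{Weil's bound}
If $R\in\bF_p[x]$ is monic and not a square, then
$|\sum_x\chi(R(x))|\le(\deg R-1)\sqrt p$; see
\cite[Theorem 11.23]{IK}. We need the following consequence.

\begin{lem}\label{lem:weil}
Let $V\subset\bF_p$, let $\theta:V\to\bF_p$ have no fixed point, and
let $\beta:V\to\{\pm1\}$. Then
\[
\sum_{x\in\bF_p}\Bigl|\sum_{y\in V}\beta(y)
\chi\bigl((x-y)(x-\theta(y))\bigr)\Bigr|^2\le5|V|p^{3/2}.
\]
\end{lem}
\begin{proof}
Expand the square. The polynomial
$(x-y)(x-\theta(y))(x-y')(x-\theta(y'))$ is a square only if
$y'\in\{y,\theta(y)\}$. Hence the sum is at most
$2|V|p+3|V|^2\sqrt p\le5|V|p^{3/2}$.
\end{proof}

\section{A family of powers}\label{sec:family}
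Let $k$ be a field and let $n>s$ be positive integers. Put
\[
d=n-s,\qquad \kappa=\lceil 2n/d\rceil,
\]
so that $3\le\kappa\le3n/d$. We call $(n,s)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
d\ge12,\qquad s\ge2\kappa,\qquad\text{and}\qquad
n+s\le2p\ \text{ if }\operatorname{char}k=p>0.
\end{equation}
In particular, the integers $1,\dots,s$ are then nonzero in $k$.

\begin{thm}\label{thm:powers}
Let $(n,s)$ be admissible. Let $u_1,\dots,u_n\in k$ be distinct, let
$y_1,\dots,y_n\in k$ be distinct, and let $c_1,\dots,c_n\in k^*$. Let
$A\subset k$ be finite with $|A|>s$, and for each $a\in A$ let
$P_a\in k[y]$ have degree at most $s$. Set
\[
e_a=\#\{i:\ c_i(a+u_i)^s\ne P_a(y_i)\},\qquad
r=\Bigl\lfloor\frac{\sum_{a\in A}e_a}{|A|-s}\Bigr\rfloor.
\]
If $2\kappa r<d$, then there is a rational function $\lambda\in k(y)$
of degree one such that $u_i=\lambda(y_i)$ for all but at most $r$
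indices $i$.
\end{thm}

Its main special case says that points whose slopes are mostly roots
of unity are mostly collinear.

\begin{thm}\label{thm:slopes}
Let $(n,s)$ be admissible, and let $(x_i,y_i)$, $1\le i\le n$, be
points of $k^2$ with distinct first coordinates and distinct second
coordinates. Let $E$ be the number of ordered pairs $(i,i')$ with
$(x_i-x_{i'})^s\ne(y_i-y_{i'})^s$. If $E<d^2/(2\kappa)$, then all but
at most $E/d$ of the points lie on a line $y=hx+b$ with $h^s=1$.
\end{thm}

The proof of theorem \ref{thm:powers} begins with Berlekamp--Welch
decoding over the field $k(T)$, as in the work of Ben-Sasson, Carmon,
Ishai, Kopparty and Saraf \cite{BCIKS}. This interpolates the powers
$c_i(T+u_i)^s$ by a rational function $Y(T,y)$. In that work, and in
the bivariate test of Polishchuk and Spielman \cite{PS}, a
divisibility lemma then removes the denominator. The test requires
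$n/s$ to be bounded below by a constant larger than $2$, and it fails
in the Paley case.

To see the failure, let $s=(p-1)/2$ and consider
\[
1-\sum_{0\le i\le s}x^iy^{p-1-i}\qquad\text{and}\qquad
\sum_{s<i<p}x^iy^{p-1-i}.
\]
They have degree at most $s$ in $x$ and in $y$ respectively, and on
$\bF_p^2$ they differ exactly on the diagonal. A polynomial of
bidegree $(s,s)$ close to both would equal the first on most
horizontal lines and the second on most vertical lines, hence both at
some diagonal point.

We therefore keep the denominator. We show that $Y$ satisfies a
differential equation of order less than $\kappa$, and use a Wronskian
to reduce the order to one.

\section{Proof of theorem \ref{thm:powers}}\label{sec:proof}
We may assume that $k$ is algebraically closed, since a function of
degree one which maps three points of a subfield into that subfield is
defined over it. Put $K=k(T)$. A prime on a function denotes $d/dT$.

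\subsection{A rational interpolant}
\begin{prop}\label{prop:interp}
There are a set $S\subset\{1,\dots,n\}$, integers $j,j_0\ge0$ with
\[
|S|=n-j_0,\qquad j+j_0=r,
\]
and polynomials $\Lambda,P\in K[y]$ with $\deg\Lambda\le j$ and
$\deg P\le s+j$, such that
\[
\Lambda(y_i)\ne0,\qquad P(y_i)=\Lambda(y_i)\,c_i(T+u_i)^s
\qquad(i\in S).
\]
\end{prop}
\begin{proof}
Let $\mathcal R\subset k^n$ be the space of vectors $(Q(y_i))_i$ with
$\deg Q\le s+r$. On the polynomials in $K[y]$ of degree at most $r$,
consider the $K$-linear map
\[
\Psi:\ \Lambda\longmapsto\bigl(\Lambda(y_i)c_i(T+u_i)^s\bigr)_i
\in K\otimes_k(k^n/\mathcal R).
\]
In bases defined over $k$, its matrix has $r+1$ columns, and its
entries are polynomials in $T$ of degree at most $s$. At $T=a\in A$
the matrix has rank at most $e_a$. Indeed, for $\Lambda\in k[y]$ the
vector $(\Lambda(y_i)c_i(a+u_i)^s)_i$ agrees with
$(\Lambda(y_i)P_a(y_i))_i\in\mathcal R$ outside a fixed set of $e_a$
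coordinates.

Suppose $\Psi$ is injective. Then it has a nonzero minor of size
$r+1$. This minor has degree at most $(r+1)s$, and by (A) it vanishes
to order at least $r+1-e_a$ at each $a\in A$. Hence
$(r+1)(|A|-s)\le\sum_ae_a$, contrary to the definition of $r$.

So there are $\Lambda^*\ne0$ and $P^*$ in $K[y]$, of degrees at most
$r$ and $s+r$, with $P^*(y_i)=\Lambda^*(y_i)c_i(T+u_i)^s$ for all $i$.
Let $S=\{i:\Lambda^*(y_i)\ne0\}$. Both polynomials vanish at $y_i$ for
$i\notin S$, and we divide them by $\prod_{i\notin S}(y-y_i)$.
\end{proof}

Put $Y=P/\Lambda$. It is nonzero, because $S$ is not empty.

\subsection{A differential equation}
Let $F$ be an algebraic closure of $k(y)$, and let $C$ be the field of
constants of $d/dT$ on $F(T)$. Thus $C=F$ in characteristic zero and
$C=F(T^p)$ in characteristic $p$. We extend $Y$ to the homogeneous
function $X_1^sY(X_0/X_1)$. For a form $g\in C[\xi_0,\xi_1]$ of degree
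$b$, apply $g(\partial/\partial X_0,\partial/\partial X_1)$ to this
function. The result is homogeneous of degree $s-b$, and we denote by
$g\cdot Y\in F(T)$ its value at $(X_0,X_1)=(T,1)$.

Here elements of $C$ are regarded as functions of $X_0/X_1$. Both
partial derivatives kill them, so products of forms act by
composition. On a homogeneous function of degree $\sigma$, written as
a function $w$ of $T$, the two variables act by
\begin{equation}\label{eq:action}
\xi_0\cdot w=w',\qquad \xi_1\cdot w=\sigma w-Tw'.
\end{equation}

Let $g$ have degree $b$ and coefficients in $k$. Induction on $b$
gives
\begin{equation}\label{eq:degree}
\Lambda^{b+1}(g\cdot Y)\in K[y],\qquad
\deg_y\Lambda^{b+1}(g\cdot Y)\le s+(b+1)j.
\end{equation}
For $i\in S$ the substitution $y=y_i$ commutes with $d/dT$, so
\begin{equation}\label{eq:special}
(g\cdot Y)\big|_{y=y_i}=c_i\,(s)_b\,g(1,u_i)\,(T+u_i)^{s-b}.
\end{equation}

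\begin{lem}\label{lem:ode}
There is a nonzero form $D$ of degree $\kappa-1$ with coefficients in
$k[y]$ such that $D\cdot Y=0$.
\end{lem}
\begin{proof}
The forms $D(\xi_0,\xi_1;y)$ of degree $\kappa-1$ whose coefficients
have degree at most $\lfloor n/\kappa\rfloor$ make up a $k$-vector
space of dimension greater than $n$. Choose a nonzero one with
$D(1,u_i;y_i)=0$ for all $i$. By \eqref{eq:special}, the polynomial
$\Lambda^\kappa(D\cdot Y)\in K[y]$ vanishes at $y_i$ for $i\in S$. We
have $n/\kappa\le d/2$ and $\kappa j+j_0\le\kappa r<d/2$. So by
\eqref{eq:degree} its degree is at most
\[
\frac d2+s+\kappa j<s+d-j_0=|S|,
\]
and it is zero.
\end{proof}

Let $g\in C[\xi_0,\xi_1]$ be a nonzero form of least degree with
$g\cdot Y=0$, and let $m$ be its degree. Then $1\le m\le\kappa-1$.

\begin{lem}\label{lem:factor}
After multiplying $g$ by an element of $C^*$, we have
\[
g=(\xi_1-\lambda\xi_0)\,\tilde g,
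\]
where $\tilde g\in F[\xi_0,\xi_1]$, and $\lambda\in F\setminus k$ is
separable over $k(y)$.
\end{lem}
\begin{proof}
Write $g=hg_1$ and $D=hD_1$, with $g_1,D_1$ coprime in
$C[\xi_0,\xi_1]$. By (C), $h\cdot Y$ is killed by all forms of degree
$\deg g_1+\deg D_1$. By \eqref{eq:action}, a homogeneous function of
degree $\sigma$ which is killed by $\xi_0$ and $\xi_1$ is zero,
provided $\sigma\ne0$ in $k$. We apply this repeatedly to the
derivatives of $h\cdot Y$. The degrees which occur lie between
$s-2\kappa+3$ and $s$, so they are nonzero in $k$ by \eqref{eq:adm}.
Hence $h\cdot Y=0$, and by minimality $g$ divides $D$.

Since $D$ splits into linear factors over $F$, we may take $g$ to be a
product of some of them. If each of these were proportional to a form
over $k$, we could take $g\in k[\xi_0,\xi_1]$. Then \eqref{eq:special}
would give $g(1,u_i)=0$ for all $i\in S$, which is impossible as
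$|S|>s>m$. So $g$ has a factor $\xi_1-\lambda\xi_0$ with
$\lambda\notin k$. As $D(1,\lambda;y)=0$, the degree of $\lambda$ over
$k(y)$ is less than $\kappa$, and hence is nonzero in $k$. Thus
$\lambda$ is separable.
\end{proof}

Let $M\in k[T,y]$ be an irreducible polynomial with $M(-\lambda,y)=0$.
It involves $T$, and it involves $y$ since $\lambda\notin k$. So $M$ is
a prime of $K[y]$, coprime to every $y-y_i$. Let $\ord$ be the order of
vanishing at $T=-\lambda$ on $F(T)$. Since $-\lambda$ is a simple root
of $M$, the restriction of $\ord$ to $k(T,y)$ is the $M$-adic
valuation. In particular $\ord\ge0$ on $K[y]$, and $\ord\Lambda\le j$.

\begin{lem}\label{lem:order}
The function $w=\tilde g\cdot Y$ is nonzero and $\ord w\ge s-m+1$.
\end{lem}
\begin{proof}
It is nonzero by the minimality of $m$. Put $\sigma=s-m+1$. By
\eqref{eq:action}, the equation $g\cdot Y=0$ reads
\begin{equation}\label{eq:first}
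(T+\lambda)w'=\sigma w.
\end{equation}
Comparing leading terms at $T=-\lambda$ shows that the integers
$\ord w$ and $\sigma$ are equal in $k$. This proves the lemma in
characteristic zero. In characteristic $p$ we have
$\ord w\equiv\sigma\pmod p$, while \eqref{eq:degree} and
\eqref{eq:adm} give
\[
\ord w\ge-mj>-\frac d2\ge s-p\ge\sigma-p.
\]
Hence $\ord w\ge\sigma$.
\end{proof}

\subsection{Reduction to the first order}
\begin{prop}\label{prop:one}
We have $m=1$ and $s\deg_yM\le s+j$.
\end{prop}
\begin{proof}
For $0\le a<m$ let $f_a=(\xi_0^{m-1-a}\xi_1^a)\cdot Y$. These functions
are linearly independent over $C$, by the minimality of $m$. By (B)
and \eqref{eq:degree},
\[
\Delta=\det\bigl(\Lambda^{m+b}f_a^{(b)}\bigr)_{0\le a,b<m}
\]
is a nonzero element of $K[y]$, of degree at most
$ms+\frac12m(3m-1)j$. We find two kinds of factors of $\Delta$.

First let $i\in S$. By \eqref{eq:special}, at $y=y_i$ the $(a,b)$ entry
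is $u_i^a$ times a quantity which does not depend on $a$. So the matrix
has rank at most one there, and $(y-y_i)^{m-1}$ divides $\Delta$ by
(A).

Next, $w$ is a nontrivial $F$-linear combination of the $f_a$. We may
therefore replace one row by $(\Lambda^{m+b}w^{(b)})_b$, which
multiplies $\Delta$ by an element of $F^*$. By lemma \ref{lem:order},
the entries of the new row have order at least $s-2m+2>0$. The other
entries have nonnegative order. Hence $M^{s-2m+2}$ divides $\Delta$ in
$K[y]$.

These factors are pairwise coprime, so
\begin{equation}\label{eq:count}
(m-1)(n-j_0)+(s-2m+2)\deg_yM\le ms+\tfrac12m(3m-1)j.
\end{equation}
As $\deg_yM\ge1$, this implies
$(m-1)(d-j_0-2)\le\frac12m(3m-1)j$. Suppose $m\ge2$. Since
$m\le\kappa-1$ and $\kappa\ge3$,
\[
\frac{m(3m-1)}{2(m-1)}\le\frac{3m}2+2\le\frac{3\kappa+1}2
\le\frac{5\kappa}3.
\]
Therefore $d-2\le j_0+\frac53\kappa j\le\frac53\kappa r<\frac56d$,
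which contradicts $d\ge12$. So $m=1$, and \eqref{eq:count} becomes the
second assertion.
\end{proof}

We now finish the proof of theorem \ref{thm:powers}. For $m=1$,
equation \eqref{eq:first} says that $(T+\lambda)Y'=sY$. Thus $\lambda$
lies in $k(y)(T)$, and being algebraic over $k(y)$, it lies in $k(y)$.
Write $\lambda=\lambda_1/\lambda_0$ in lowest terms. Then we may take
$M=\lambda_0T+\lambda_1$, so $\deg_yM=\deg\lambda$. Substituting
$y=y_i$ in $(\lambda_0T+\lambda_1)Y'=s\lambda_0Y$ gives
$\lambda_1(y_i)=u_i\lambda_0(y_i)$, that is,
\[
u_i=\lambda(y_i)\qquad(i\in S).
\]
Since $j_0\le r$, it remains to show that $\deg\lambda=1$. If $r<s$
this follows from proposition \ref{prop:one}.

Suppose $r\ge s$. The average of the $e_a$ is less than $r+1$, so there
are distinct $a,a'\in A$ with $e_a+e_{a'}\le2r+1$. The polynomials
$P_a,P_{a'}$ are nonzero, since $2r+1<n-1$. The polynomial
\[
(a\lambda_0+\lambda_1)^sP_{a'}-(a'\lambda_0+\lambda_1)^sP_a
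\]
has degree at most $2s+j$ and at least $n-j_0-2r-1$ roots. As
$d\ge6r+1>s+3r+1$, it is zero. Now $a\lambda_0+\lambda_1$ and
$a'\lambda_0+\lambda_1$ are coprime, so their $s$-th powers divide
$P_a$ and $P_{a'}$ respectively. Hence both have degree at most one,
and $\deg\lambda=1$. \qed

\section{Proof of theorem \ref{thm:slopes}}\label{sec:slopes}
Apply theorem \ref{thm:powers} with $u_i=x_i$, $c_i=1$,
$A=\{-x_1,\dots,-x_n\}$ and $P_{-x_i}(y)=(y-y_i)^s$. Then
$\sum_ae_a=E$, so $r=\lfloor E/d\rfloor<d/(2\kappa)\le d/6$. We obtain
$\gamma=\lambda^{-1}\in PGL_2(k)$ with $y_i=\gamma(x_i)$ on a set $S$
of at least $n-r$ indices. Write $\gamma(x)=(hx+b)/(\mu x+\nu)$. For
distinct $i,i'\in S$,
\begin{equation}\label{eq:slope}
\frac{\gamma(x_i)-\gamma(x_{i'})}{x_i-x_{i'}}
=\frac{h\nu-b\mu}{(\mu x_i+\nu)(\mu x_{i'}+\nu)}.
\end{equation}

Suppose that $\mu\ne0$, or that $\mu=0$ and $(h/\nu)^s\ne1$. Then for
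each $i\in S$ there are at most $s$ indices $i'\in S$ for which
\eqref{eq:slope} is an $s$-th root of unity. Hence
\[
E\ge(n-r)(d-r-1)\ge\frac{5d}6\cdot\frac{3d}4>\frac{d^2}6,
\]
contrary to the hypothesis. So $\gamma$ is affine, and its slope is an
$s$-th root of unity. \qed

\section{The Paley graph: approximate symmetries}\label{sec:paley}
In this section $k=\bF_p$ with $p\ge23$, and $s=(p-1)/2$, so that
$\chi(x)=x^s$ in $k$. For $n=p$ we have $d=(p+1)/2$ and $\kappa=4$.
The pair $(n,s)$ is admissible, and $p^2/32<d^2/(2\kappa)$.

\subsection{Proof of theorem \ref{thm:main}}
The first inequality in \eqref{eq:main} is theorem \ref{thm:slopes}
applied to the graph of $f$. The rest of the theorem comes from the
following count.

\begin{lem}\label{lem:cross}
Let $f$ be a permutation of $\bF_p$ which moves exactly $N$ points.
Among the pairs counted by $E(f)$, let $E_0$ be the number of those
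consisting of a fixed point and a moved point, in either order. Then
$|E_0-N(p-N)|\le3Np^{3/4}$.
\end{lem}
\begin{proof}
Let $V$ be the set of moved points, and for $y\in V$ put
$\chi_y(x)=\chi((x-y)(x-f(y)))$. Since $f(V)=V$, we have
$\chi_y(x)=\pm1$ for $x\notin V$. Also $\sum_{x\in\bF_p}\chi_y(x)=-1$.
Therefore
\[
E_0=\sum_{y\in V}\sum_{x\notin V}(1-\chi_y(x))
=N(p-N)+N+\sum_{x\in V}\sum_{y\in V}\chi_y(x).
\]
By the Cauchy--Schwarz inequality and lemma \ref{lem:weil}, the last
sum is at most $\sqrt5Np^{3/4}$ in absolute value.
\end{proof}

Let $\gamma$ be an automorphism nearest to $f$. The permutation
$\gamma^{-1}f$ moves $N(f)$ points and has $E(\gamma^{-1}f)=E(f)$, so
the lemma gives the second inequality in \eqref{eq:main}.

For the converse let $f$ be the cycle $(0\ 1\ \cdots\ N-1)$. It agrees
with the identity at $p-N$ points, with $x\mapsto x+1$ at $N-1$ points,
and with any other affine map at no more than three points. So
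$N(f)=N$. A pair of moved points can contribute to $E(f)$ only if it
contains $N-1$. Hence $E(f)\le E_0+2N\le N(p-N+4p^{3/4})$. \qed

\begin{remark}
Theorem \ref{thm:slopes} also gives the stability of McConnel's
theorem, with the same constants. Let $H$ be a proper subgroup of
$\bF_p^*$ of order at least $8$. If the difference quotient of a
permutation lies outside $H$ for only $E\le p^2/32$ ordered pairs, then
the permutation agrees with a map $hx+b$, $h\in H$, at all but at most
$2E/(p+1)$ points.
\end{remark}

\subsection{Proof of theorem \ref{thm:matrix}}
Apply theorem \ref{thm:powers} with index set $\bF_p$ and
\[
u_i=i,\quad y_i=g(i),\quad c_i=\beta(i),\quad A=\bF_p,\quad
P_{-x}(y)=\alpha(x)(y-f(x))^s.
\]
It shows that $g$ agrees with some $\gamma_2\in PGL_2(\bF_p)$ on a set
$S_2$ which misses at most $2E/(p+1)\le p/16$ points. By symmetry, $f$
agrees with some $\gamma_1$ on such a set $S_1$.

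Suppose that $\theta=\gamma_1^{-1}\gamma_2$ is not the identity. Let
$V$ be $S_2$ with the pole and the fixed points of $\theta$ removed.
By \eqref{eq:slope} applied to $\gamma_1$, there are signs
$\tilde\alpha(x),\tilde\beta(y)$ such that
\[
\alpha(x)\beta(y)\chi(f(x)-g(y))
=\tilde\alpha(x)\tilde\beta(y)\chi(x-\theta(y))
\qquad(x\in S_1,\ y\in V).
\]
Thus for large $p$,
\[
\sum_{x\in S_1}\sum_{y\in V}\tilde\alpha(x)\tilde\beta(y)
\chi\bigl((x-y)(x-\theta(y))\bigr)\ge|S_1||V|-2E-p\ge\frac{p^2}2.
\]
By the Cauchy--Schwarz inequality and lemma \ref{lem:weil}, the left
side is at most $\sqrt5p^{7/4}$. This contradiction shows that
$\gamma_1=\gamma_2$. \qed

\section{Partial maps and Paley graphs of square order}\label{sec:half}
\subsection{Proof of theorem \ref{thm:half}}
Let $n=|X|$. Take $s=(p-1)/2$ in part (1) and $s=(p+1)/2$ in part (2).
In both cases $n\le p$, $p\ge26$, and
\[
d\ge\delta p-\tfrac12\ge\tfrac{25}{26}\delta p\ge\tfrac{25}2,
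\qquad 2\kappa\le\frac{6p}d\le\tfrac{12}{25}p\le s.
\]
So $(n,s)$ is admissible. Moreover
\[
\frac{d^2}{2\kappa}\ge\frac{d^3}{6p}>\frac{\delta^3p^2}7\ge E,
\qquad \frac Ed\le\frac{2E}{\delta p}.
\]
Part (1) is now theorem \ref{thm:slopes} for the graph of $f$.

For part (2), note that $z\in\bF_{p^2}$ is a square if and only if
$(z^p)^s=z^s$. We may therefore apply theorem \ref{thm:slopes} over
$k=\bF_{p^2}$ to the points $(z,z^p)$, $z\in X$. All but at most $E/d$
elements of $X$ satisfy an equation $z^p=hz+b_0$ with $h^s=1$. The
solutions of this equation form an affine $\bF_p$-subspace with at
least two and at most $p$ elements, so they form a line
$b+\omega\bF_p$. Here $\omega^{p-1}=h$, so $\omega^{(p^2-1)/2}=1$ and
$\omega$ is a square. \qed

\begin{remark}\label{rem:half}
The map $x\mapsto-1/x$ on the $(p-1)/2$ nonzero squares preserves the
character of every difference, and agrees with an affine map in at most
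two points. Similarly, if $c\in\bF_{p^2}$ and $c^{p-1}=-1$, then the
$(p+1)/2$ points $c\zeta$ with $\zeta^{(p+1)/2}=1$ have square
differences, and no three of them are collinear (cf.\ \cite{GKSV}). So
the constant $\frac12$ in theorem \ref{thm:half} is sharp.
\end{remark}

\subsection{A robustly self-ordered graph}
Goldreich and Wigderson \cite{GW} call a family of dense graphs
robustly self-ordered if a permutation moving $N$ of the $n$ vertices
always changes $\gg Nn$ adjacencies. They constructed such families
from non-malleable two-source extractors. We obtain an elementary
example.

\begin{cor}
Let $p\equiv1\pmod4$ be a sufficiently large prime, let
\[
Z=\{x:\ \chi(x)=\chi(x-1)=\chi(x-3)=1\},
\]
and let $X=\bF_p\setminus Z$. If a permutation $f$ of $X$ moves $N$
points, then $E(f)\ge Np/70$.
\end{cor}
\begin{proof}
By Weil's bound $|Z|=p/8+O(\sqrt p)$. So for $n=|X|$ and $s=(p-1)/2$ we
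have $d=3p/8+O(\sqrt p)$ and $\kappa=5$. If $E(f)\ge d^2/10$, then
$E(f)\ge np/70$ and we are done. Otherwise, by theorem
\ref{thm:slopes}, $f$ agrees with an automorphism $\gamma$ at all but
at most $E(f)/d<p/20$ points.

For $p>7$ no affine map other than the identity preserves the set
$\{0,1,3\}$. So if $\gamma$ is not the identity, Weil's bound gives
$|Z\cap\gamma Z|\le p/16+O(\sqrt p)$. Then $\gamma$ maps at least
$p/16-O(\sqrt p)$ points of $X$ outside $X$, and it differs from $f$ at
all of them, a contradiction. Hence $\gamma$ is the identity and
$E(f)\ge Nd\ge Np/70$.
\end{proof}

\section{Discussion}\label{sec:discussion}
\subsection{Larger proportions of errors}
The cycles in the proof of theorem \ref{thm:main}, with $N\sim p/2$,
have $E(f)\sim p^2/4$ and agree with each of two automorphisms on about
half of the field. So $1/4$ is the natural limit for a statement about
a single nearby automorphism. We expect that for every fixed
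$\eps<1/4$ and large $p$, the bound $E(f)\le\eps p^2$ forces
$N(f)<p/2$, but we have proved this only for $\eps\le1/32$. Beyond
$1/4$ the following seems plausible.

\begin{conj}
For every $\eps>0$ there is $\delta>0$ such that any permutation $f$ of
$\bF_p$ with $E(f)\le(\frac12-\eps)p^2$ agrees with an element of
$PGL_2(\bF_p)$ in at least $\delta p$ points.
\end{conj}

Our argument does not reach this range, since proposition
\ref{prop:interp} rests on unique decoding.

\subsection{Prime powers}
The size of the characteristic enters in lemmas \ref{lem:factor} and
\ref{lem:order}, and theorem \ref{thm:slopes} is false without it. If
$q$ is a proper power of $p$, all slopes of the graph of $x\mapsto x^p$
in $\bF_q^2$ are squares, although no line contains more than $p$ of
its points. A stability theorem over $\bF_q$ must therefore allow for
field automorphisms, and we leave it open.

\begin{thebibliography}{99}
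\bibitem{AY} S. Asgarli and C. H. Yip, \emph{Van Lint--MacWilliams'
conjecture and maximum cliques in Cayley graphs over finite fields},
arXiv:2106.01522.
\bibitem{BCIKS} E. Ben-Sasson, D. Carmon, Y. Ishai, S. Kopparty and
S. Saraf, \emph{Proximity gaps for Reed--Solomon codes}, J. ACM
\textbf{70} (2023).
\bibitem{Blo} A. Blokhuis, \emph{On subsets of $GF(q^2)$ with square
differences}, Indag. Math. \textbf{46} (1984), 369--372.
\bibitem{BL} A. Bruen and B. Levinger, \emph{A theorem on permutations
of a finite field}, Canad. J. Math. \textbf{25} (1973), 1060--1065.
\bibitem{Car} L. Carlitz, \emph{A theorem on permutations in a finite
field}, Proc. Amer. Math. Soc. \textbf{11} (1960), 456--459.
\bibitem{Coc} A. Cochrane, \emph{Breaking the square-root barrier for
Paley cliques and bilinear character sums}, arXiv:2612.36673.
\bibitem{GW} O. Goldreich and A. Wigderson, \emph{Robustly self-ordered
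graphs: constructions and applications to property testing},
TheoretiCS \textbf{1} (2022).
\bibitem{GKSV} S. Goryainov, V. Kabanov, L. Shalaginov and
A. Valyuzhenich, \emph{On eigenfunctions and maximal cliques of Paley
graphs of square order}, Finite Fields Appl. \textbf{52} (2018),
361--369.
\bibitem{HP} B. Hanson and G. Petridis, \emph{Refined estimates
concerning sumsets contained in the roots of unity}, Proc. London
Math. Soc. \textbf{122} (2021), 353--358.
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory},
Amer. Math. Soc., 2004.
\bibitem{Kan} W. M. Kantor, \emph{Automorphism groups of Hadamard
matrices}, J. Combin. Theory \textbf{6} (1969), 279--281.
\bibitem{Kap} I. Kaplansky, \emph{An introduction to differential
algebra}, Hermann, 1957.
\bibitem{Len} H. W. Lenstra, Jr., \emph{Automorphisms of finite
fields}, J. Number Theory \textbf{34} (1990), 33--40.
\bibitem{Lew} M. Lewko, \emph{A Szemer\'edi--Trotter theorem in
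arbitrary fields}, arXiv:2609.27023.
\bibitem{McC} R. McConnel, \emph{Pseudo-ordered polynomials over a
finite field}, Acta Arith. \textbf{8} (1963), 127--151.
\bibitem{PS} A. Polishchuk and D. A. Spielman, \emph{Nearly-linear size
holographic proofs}, Proc. 26th ACM Symposium on Theory of Computing
(1994), 194--203.
\bibitem{Szo} T. Sz\H onyi, \emph{Around R\'edei's theorem}, Discrete
Math. \textbf{208/209} (1999), 557--575.
\end{thebibliography}

\end{document}
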